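\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Alternating surgeries and crossing circles]
{Alternating surgeries, crossing circles and genera of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a null-homologous knot of genus $g\ge1$ in an arbitrary closed
oriented $3$-manifold. Suppose that $r$-surgery on $K$, with $|r|>2g$, yields a
lens space or, more generally, the double branched cover of a non-split
alternating link. We show that the dual knot has the homology class, the genus
and the knot Floer homology of the lift of a crossing arc, or of a band sum of
two such lifts. This gives a necessary and sufficient condition, read from the
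link diagram, for a slope, a genus and a homology class to be realized by such
a surgery. The conclusion fails at $|r|=2g$.
\end{abstract}

\maketitle

\section{Introduction}

Berge \cite{Be} constructed many knots in $S^3$ with lens space surgeries, and
the Berge conjecture asserts that his construction gives every integral lens
space surgery. Goda and Teragaito \cite{GT} approached the question through the
genus $g$ of the knot. They proved that a lens space slope $r$ of a hyperbolic
knot satisfies $|r|\le 12g-7$. Rasmussen \cite{Ra1} improved this to $4g+3$, and
Baker \cite{Ba} proved the Berge conjecture for $|r|\ge 4g-1$. Schmalian and
Sivek \cite{SS} have verified it for $g\le5$.

The realization problem asks which manifolds, homology classes of dual knots
and genera occur. For lens spaces obtained from $S^3$ it was solved by Greene
\cite{Gr1}, and the answer consists of Berge's twelve families. For lens spaces
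obtained from the Poincar\'e sphere, Tange \cite{Ta} found twenty further
families, and Caudell \cite{Ca} carried Greene's method over to that case.

Lens spaces are the double branched covers of $2$-bridge links, and the same
problem has been studied for all alternating links. For non-integral surgeries
on knots in $S^3$ it was solved by McCoy \cite{Mc}. Integral surgeries are more
varied: some occur on knots without symmetries \cite{BL}, and some knots have
only one such slope \cite{BKM}. The obstructions in \cite{BKM,Ca,Gr1,Mc} come
from an embedding into a particular unimodular lattice, so they depend on the
manifold which contains the knot.

In this paper we let that manifold be arbitrary and use only the genus. The
dual knots then admit a single description, valid for all alternating links.

Let $K$ be a null-homologous knot of genus $g\ge 1$ in a closed, connected,
oriented $3$-manifold $Z$. We write $K(r)$ for the result of $r$-surgery and
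$K^*$ for the core of the attached solid torus. Let $D$ be a connected
alternating link diagram, and let $\Sigma(D)$ be the double cover of $S^3$
branched along the link. The vertical arc at a crossing $e$ lifts to a knot
$c_e$ in $\Sigma(D)$, called a \textit{crossing circle}. We call a knot in
$\Sigma(D)$ \textit{elementary\/} if it is a crossing circle, or a band sum of
two crossing circles along a lift of an unknotted arc which joins the two
crossings above or below $D$. The band may be twisted.

\begin{theorem}\label{main}
Suppose that $K(r)=\Sigma(D)$, where $|r|>2g-1$ and $|r|\ne2g$. Then $K^*$ is
homologous to an elementary knot $J$ with the following properties.
\begin{enumerate}
\item $J$ is dual to $r$-surgery on a null-homologous knot of genus $g$ in a
manifold $Z'$ with $H_1(Z')\cong H_1(Z)$.
\item $\widehat{HFK}(J)\cong\widehat{HFK}(K^*)$, preserving
$\mathrm{Spin}^c$ structures and the Maslov and Alexander gradings.
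\item If $r$ is not an integer and $|r|>2g$, then $J$ is a crossing circle.
\end{enumerate}
\end{theorem}

For $Z=S^3$, every integral slope with $K(r)=\Sigma(D)$ satisfies the
hypothesis, by Greene's genus bound \cite{Gr3}.

Put $\varphi(u)=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part of $u$.
This function is even and has period one. For $h\in H_1(\Sigma(D))$ define
\[
\Phi(h)=\sum_{e}\varphi\bigl(\lk(h,c_e)\bigr),
\]
where $e$ runs over the crossings and $\lk$ is the linking form. The next
theorem solves the realization problem in the range of Theorem \ref{main}, when
the manifold $Z$ is not prescribed.

\begin{theorem}\label{criterion}
Let $g\ge1$, and let $p,q$ be coprime positive integers with $p/q>2g-1$ and
$p/q\ne 2g$. A class $h\in H_1(\Sigma(D))$ contains the dual knot of
$\pm p/q$-surgery on a null-homologous knot of genus $g$ in some closed oriented
$3$-manifold if and only if
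\begin{enumerate}
\item $h$ has order $p$, and $\lk(h,h)\equiv u/p\pmod 1$ with
$qu\equiv\pm1\pmod p$;
\item $2g-1=p\,(\Phi(h)-1)$.
\end{enumerate}
\end{theorem}

If $D$ has $c$ crossings, then by Theorem \ref{main} at most $2c^2$ classes need
to be tested. For a lens space the description is as follows. Write
$m/n=a_1+1/(a_2+\cdots+1/a_s)$ with $a_i\ge1$, and put $k_0=0$, $k_1=1$,
$k_{i+1}=a_ik_i+k_{i-1}$.

\begin{theorem}\label{lens}
The core of one Heegaard solid torus of $L(m,n)$ gives an identification
$H_1(L(m,n))=\Z/m$ with the following property. If $K(r)=L(m,n)$, where
$|r|=p/q>2g-1$ and $|r|\ne2g$, then the class $k$ of $K^*$ is $\pm k_i$ or
$\pm k_i\pm k_j$ for some $1\le i,j\le s$, and
\[
2g-1=p\Bigl(\sum_{i=1}^s a_i\,\varphi(kk_in/m)-1\Bigr).
\]
\end{theorem}

These results do not prove the Berge conjecture, since we do not show that
$K^*$ is isotopic to $J$. We also do not identify $Z'$ with $Z$. In the latter
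respect the theorems of \cite{Ca,Gr1,Mc} are stronger in the cases which they
cover.

The proof uses the genus bound of Ni and Wu \cite{NW} and the correction terms
of $\Sigma(D)$ computed by Ozsv\'ath and Szab\'o \cite{OS}. Following Greene
\cite{Gr2}, we place the cut and flow lattices of the Tait graph together in the
lattice spanned by the crossings. Section 2 collects this material. In Section
3 an averaging argument writes any class $h$ as a sum of $t\le2\Phi(h)$ crossing
circles, and shows that $t\le2$ for our dual knots. Sections 4 and 5 treat the
cases $t=1$ and $t=2$. There we construct the elementary knot, together with a
surface which attains the Ni--Wu bound, and prove Theorems \ref{main} and
\ref{criterion}. In Section 6 we prove Theorem \ref{lens} and show that the
slope $2g$ must be excluded.

\section{Preliminaries}

From now on $Y=\Sigma(D)$. It is a rational homology sphere and an $L$-space
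\cite{OS}. Floer homology is taken with coefficients in $\Z/2$.

Color the regions of $D\subset S^2$ black and white. Let $G$ and $G^*$ be the
dual Tait graphs whose vertices are the white and the black regions,
respectively. Their edges correspond to the set $E$ of crossings. Orient each
edge $e$ of $G$, and orient the dual edge $e^*$ so that $(e,e^*)$ is positive on
$S^2$. Give $\Z^E$ the standard inner product. Let $F\subset\Z^E$ be the lattice
of cycles of $G$, and $C$ that of $G^*$. Then $C$ is the lattice of coboundaries
of $G$, and $F$ is that of $G^*$. The spaces $C\otimes\Q$ and $F\otimes\Q$ are
orthogonal complements in $\Q^E$.

As in \cite{Me}, place a small ball at each crossing. Its preimage in $Y$ is a
solid torus $V_e$ with core $c_e$. The projection sphere divides the complement
of these balls into two copies of a $3$-ball $B$. The sphere $\partial B=S^2$
consists of white regions, black regions, and a square $Q_e$ for each crossing,
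with two white and two black sides. Hence
$X=Y-\bigcup\operatorname{Int}V_e$ is the union of four copies $B_{ij}$ of $B$,
where $i,j\in\{0,1\}$. Here $B_{0j}$ is glued to $B_{1j}$ along the white
regions, and $B_{i0}$ to $B_{i1}$ along the black regions, by the identity.

The torus $T_e=\partial V_e$ consists of four copies of $Q_e$. Let $\alpha_e$ be
the double of $e^*\cap Q_e$ in $B_{00}\cup B_{01}$, and $\beta_e$ the double of
$e\cap Q_e$ in $B_{00}\cup B_{10}$. Orient them by $e^*$ and $e$ in $B_{00}$. A
meridian of $V_e$ is the preimage of the diagonal of the upper square which is
parallel to the overstrand, so it has the class $\beta_e\pm\alpha_e$. Since $D$
is alternating, the sign does not depend on $e$. We choose the orientation of
$S^2$ so that the meridian is
\[
m_e=\beta_e-\alpha_e .
\]
Orient $c_e$ to be homologous to $\alpha_e$ and $\beta_e$ in $V_e$.

Regard $T_e$ as a flat torus, foliated by straight meridians, and extend these
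to a product structure $V_e=S^1\times D^2$. We call an arc or a curve on $T_e$
\textit{monotone\/} if it is transverse to this foliation. A monotone closed
curve in the class $\alpha_e$ or $\beta_e$ is joined to $c_e$ by an embedded
annulus made of radii of $D^2$.

Let $\gamma$ be an oriented simple closed curve on $\partial B$ which lies in
the black regions and the squares, and crosses each square at most once,
parallel to $e^*$. It determines a vector $(\gamma_e)\in C$. Let $|\gamma|>0$ be
the number of squares which it crosses. Take a disk bounded by $\gamma$ in each
of $B_{i0}$ and $B_{i1}$. These two disks are glued along $|\gamma|$ arcs, and
form a planar surface $P^i_\gamma\subset X$ with
\begin{equation}\label{P}
\chi(P^i_\gamma)=2-|\gamma|,\qquad
[\partial P^i_\gamma]=\sum\gamma_e\alpha_e .
\end{equation}
In the same way, a curve $\delta$ in the white regions and the squares
determines a vector in $F$ and a planar surface
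$R_\delta\subset B_{00}\cup B_{10}$ with
\begin{equation}\label{R}
\chi(R_\delta)=2-|\delta|,\qquad
[\partial R_\delta]=\sum\delta_e\beta_e .
\end{equation}

\begin{lemma}\label{homology}
The map $\Z^E\to H_1(Y)$ given by $e\mapsto[c_e]$ is onto, and it vanishes on
$C\oplus F$. Suppose that $a\in\Z^E$ maps to $h$, and write $a=x+y$ with
$x\in C\otimes\Q$ and $y\in F\otimes\Q$. Then
\[
\Phi(h)=\sum\varphi(x_e)=\sum\varphi(y_e),\qquad
|y|^2\equiv-|x|^2\equiv\pm\lk(h,h)\pmod 1 .
\]
\end{lemma}

\begin{proof}
Collapse each $V_e$ to a point. The quotient of $Y$ is a cell complex whose
$1$-skeleton is the $4$-valent graph of $D$, and whose $2$-cells are two copies
of each region. It is simply connected, so the $c_e$ generate $H_1(Y)$. By
\eqref{P} and \eqref{R}, the map vanishes on $C$ and $F$.

A rational combination of the planar surfaces has boundary
\[
\sum(x_e\alpha_e+y_e\beta_e)=\sum(a_e\alpha_e+y_em_e).
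\]
Subtracting $y_e$ meridian disks of $V_e$ for each $e$, we get a rational
$2$-chain bounded by $\sum a_e\alpha_e$. Hence
$\lk(h,c_e)\equiv\sigma y_e\pmod1$ with $\sigma=\pm1$. The sign $\sigma$ is
independent of $e$, because $\alpha_e\cdot\beta_e$ is. It follows that
$\lk(h,h)\equiv\sigma\,y\cdot a=\sigma|y|^2$. Finally, $x_e+y_e$ and
$|x|^2+|y|^2=|a|^2$ are integers.
\end{proof}

A \textit{rational Seifert surface\/} for an oriented knot $J\subset Y$ is a
connected oriented surface $S$, properly embedded in the exterior of $J$, whose
boundary consists of coherently oriented parallel curves running $w(S)>0$ times
along $J$ in total. Put
\[
\rho(J)=\min_S\frac{-\chi(S)}{w(S)} .
\]

\begin{lemma}\label{dual}
Let $p\ge3$ and $q\ge1$ be coprime. A knot $J\subset Y$ is dual to
$\pm p/q$-surgery on a null-homologous knot $K\subset Z$ if and only if $[J]$
satisfies condition \textup{(1)} of Theorem \ref{criterion}. In that case the
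sign of the slope is determined by $[J]$, we have
$H_1(Z)\cong H_1(Y)/\langle[J]\rangle$, and $\rho(J)=(2g(K)-1)/p$.
\end{lemma}

\begin{proof}
Let $M$ be the exterior of $J$, with meridian $m$ and longitude $l$. If $[J]$
has order $p$, then the kernel of $H_1(\partial M)\to H_1(M)$ is generated by a
class $\lambda=pl-um$, where $u/p\equiv\lk(J,J)$. This class is primitive
exactly when $u$ is prime to $p$.

In that case choose $\mu$ so that $(\mu,\lambda)$ is a positive basis of
$H_1(\partial M)$. The core of the $\mu$-filling is null-homologous. In this
basis $m$ has slope $p/q_1$, where $q_1u\equiv\pm1\pmod p$ with a sign fixed by
the orientation conventions. Changing $\mu$ by multiples of $\lambda$ changes
$q_1$ by arbitrary multiples of $p$. Conversely, the dual knot of
$\pm p/q$-surgery has order $p$, and its $\lambda$ is primitive. This proves the
first assertion, and the second follows since $q\not\equiv-q\pmod p$. Both
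$H_1(Z)$ and $H_1(Y)/\langle[J]\rangle$ are the cokernel of
$H_1(\partial M)\to H_1(M)$.

A rational Seifert surface is connected and non-separating, so it generates
$H_2(M,\partial M)\cong\Z$. Hence it has one boundary component. Thus the
rational Seifert surfaces for $J$ are the Seifert surfaces for $K$, and they
have $w=p$.
\end{proof}

Let $d(\mathfrak s)$ be the correction term of $Y$ in the $\mathrm{Spin}^c$
structure $\mathfrak s$, and put
\[
\Delta(h)=\max_{\mathfrak s}
\bigl\{d(\mathfrak s+\mathrm{PD}(h))-d(\mathfrak s)\bigr\}.
\]
A knot $J\subset Y$ is \textit{Floer simple\/} if $\widehat{HFK}(J)$ has rank
one in each $\mathrm{Spin}^c$ structure. We use the following facts from
Theorems 1.1 and 2.2, Section 3 and Proposition 5.1 of \cite{NW}.

\begin{theorem}[Ni, Ni--Wu]\label{NW}
Let $J$ be a knot in $Y$.
\begin{enumerate}
\item $1+\rho(J)\ge\Delta([J])$.
\item The largest and the smallest Alexander gradings of $\widehat{HFK}(J)$
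differ by $1+\rho(J)$.
\item If $J$ is Floer simple, then equality holds in \textup{(1)}. The generator
in $\mathfrak s$ has Maslov grading $d(\mathfrak s)$ and symmetrized Alexander
grading
$\frac12\bigl(d(\mathfrak s)-d(\bar{\mathfrak s}+\mathrm{PD}[J])\bigr)$.
\end{enumerate}
\end{theorem}

The next lemma goes back to Rasmussen \cite{Ra2}. We include a proof which
applies to any homology class.

\begin{lemma}\label{simple}
If $0<\rho(J)<1$, then $J$ is Floer simple.
\end{lemma}

\begin{proof}
Fix a $\mathrm{Spin}^c$ structure. Its Alexander gradings differ by integers.
By Theorem \ref{NW}(2), the knot Floer homology there is $H_0\oplus H_1$,
supported in two consecutive Alexander gradings. In a reduced model of
$CFK^\infty$, the vertical differential is a map $\partial_v\colon H_1\to H_0$,
and the horizontal differential is a map $\partial_h\colon H_0\to H_1$. The part
of $\partial^2=0$ which lowers both filtrations by one gives
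$\partial_h\partial_v=0$ and $\partial_v\partial_h=0$.

Since $Y$ is an $L$-space, both differentials have homology of rank one. So they
have the same rank $k$, and $\dim H_0+\dim H_1=2k+1$. The two relations give
$2k\le\dim H_0$ and $2k\le\dim H_1$. Hence $4k\le2k+1$, and $k=0$.
\end{proof}

\section{The number of crossing circles}

We first round a potential function at a random threshold.

\begin{lemma}\label{round}
Let $\Lambda$ be $C$ or $F$, and let $z\in\Lambda\otimes\Q$. There is
$z'\in z+\Lambda$ such that $|z'_e|<1$ for all $e$ and
$|z'|^2\le\sum\varphi(z_e)$.
\end{lemma}

\begin{proof}
By planar duality we may assume that $\Lambda=C$. Then $z_e=f(e^+)-f(e^-)$ for a
rational function $f$ on the vertices of $G$, where $e^\pm$ are the ends of $e$.
For $s\in[0,1)$ put
\[
z^s_e=\{f(e^+)+s\}-\{f(e^-)+s\}.
\]
Then $|z^s_e|<1$. Also $z-z^s\in C$, since it is the coboundary of
$\lfloor f+s\rfloor$.

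Fix $e$ and let $\ell=\{z_e\}$. As a function of $s$, the number $z^s_e$ takes
only the values $\ell$ and $\ell-1$, and its mean is zero. So it equals $\ell-1$
on a set of measure $\ell$, and its mean square is
$(1-\ell)\ell^2+\ell(1-\ell)^2=\varphi(z_e)$. Therefore
$\int_0^1|z^s|^2\,ds=\sum\varphi(z_e)$, and some $z^s$ is as required.
\end{proof}

\begin{lemma}\label{lower}
$\Phi(h)\le\Delta(h)$ for every $h\in H_1(Y)$.
\end{lemma}

\begin{proof}
We recall \cite[Theorem 3.4]{OS} and the construction in its proof. One of
$\pm Y$ bounds a negative definite $4$-manifold which has one $2$-handle for
each crossing $e$, with co-core bounded by $c_e$. Its second homology is
$F\subset\Z^E$, with the negative of the standard form. The $\mathrm{Spin}^c$
structures on $Y$ are the classes modulo $2F$ of characteristic vectors $\kappa$
in the dual lattice $F^*$, and
\[
\pm\,d(\mathfrak s)=\tfrac14\Bigl(\operatorname{rank}F-
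\min_{\kappa\in\mathfrak s}|\kappa|^2\Bigr).
\]
The class $h$ corresponds to a coset $z+F$ in $F^*$ with
$z_e\equiv\pm\lk(h,c_e)\pmod1$, and $\mathrm{PD}(h)$ acts by adding $2z$. By
Lemma \ref{round} we may assume that $|z_e|<1$ for all $e$.

Choose $\varepsilon\in\{\pm1\}^E$ with $\varepsilon_ez_e=-|z_e|$, and let
$\kappa$ be its orthogonal projection to $F\otimes\Q$. As in \cite{Gr2},
$\kappa$ is characteristic and is shortest in its class, since
\[
|\kappa+2v|^2-|\kappa|^2=4\sum v_e(v_e+\varepsilon_e)\ge0\qquad(v\in F).
\]
On the other hand,
\[
|\kappa|^2-|\kappa+2z|^2=4\sum|z_e|(1-|z_e|)=4\Phi(h).
\]
So $|d(\mathfrak s+\mathrm{PD}(h))-d(\mathfrak s)|\ge\Phi(h)$ for the class
$\mathfrak s$ of $\kappa$. Since $d$ is invariant under conjugation, replacing
$\mathfrak s$ by $\bar{\mathfrak s}-\mathrm{PD}(h)$ changes the sign of this
difference.
\end{proof}

\begin{proposition}\label{pair}
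Every $h\in H_1(Y)$ is represented by a vector $a=x+y\in\{0,\pm1\}^E$, with
$x\in C\otimes\Q$ and $y\in F\otimes\Q$, such that
\begin{enumerate}
\item $|x_e|<1$ and $|y_e|<1$ for all $e$;
\item $|x|^2\le\Phi(h)$ and $|y|^2\le\Phi(h)$;
\item $\sum_{a_e=0}|x_e|=\sum_{a_e=0}|y_e|=\Phi(h)$.
\end{enumerate}
In particular, every knot $J\subset Y$ is homologous to a signed sum of at most
$2+2\rho(J)$ distinct crossing circles.
\end{proposition}

\begin{proof}
Take any vector representing $h$, and apply Lemma \ref{round} to its two
orthogonal projections. By Lemma \ref{homology}, the resulting $x,y$ satisfy (1)
and (2), and $a=x+y$ is an integral vector representing $h$. By (1), $|a_e|<2$.
So the number $t$ of non-zero entries of $a$ is
\begin{equation}\label{t}
t=|a|^2=|x|^2+|y|^2\le2\Phi(h).
\end{equation}
The last assertion follows from this, Lemma \ref{lower} and Theorem \ref{NW}(1).

If $a_e=0$, then $y_e=-x_e$. If $a_e\ne0$, then $x_e$ and $y_e$ both have the
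sign of $a_e$ by (1), and so $|x_e|+|y_e|=1$. Therefore
\[
2\Phi(h)=\sum_e(|x_e|+|y_e|)-|x|^2-|y|^2=2\sum_{a_e=0}|x_e| .\qedhere
\]
\end{proof}

\begin{proposition}\label{two}
Let $g,p,q$ be as in Theorem \ref{criterion}. Suppose that $h$ satisfies
condition \textup{(1)} of that theorem and that $\Phi(h)\le1+(2g-1)/p$. Then the
number $t$ in \eqref{t} is $1$ or $2$. If $q\ge2$ and $p/q>2g$, then $t=1$.
\end{proposition}

\begin{proof}
The hypotheses imply $p\ge3$. So $h\ne0$, and $t\ge1$.

Suppose that $q=1$. Then $p\ge2g+1$, and $\Phi(h)<2-1/p$. By Lemma
\ref{homology}, one of $|x|^2,|y|^2$ is congruent to $-1/p$ modulo $1$, and the
other to $1/p$. By Proposition \ref{pair}(2), the first is at most $1-1/p$ and
the second is at most $1+1/p$. Hence $t\le2$.

Suppose that $q\ge2$. Then $\Phi(h)<1+1/q\le3/2$, and $t\le2$ by \eqref{t}. Now
let $p>2gq$. Write the distance from $\lk(h,h)$ to $\Z$ as $v/p$. Then
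$qv\equiv\pm1\pmod p$ and $qv\ge2$, so $qv\ge p-1\ge2gq$. Thus
$\Phi(h)<1+v/p$. Both $|x|^2$ and $|y|^2$ are at distance $v/p$ from $\Z$, so
both are less than $1$. Hence $t=1$.
\end{proof}

\section{The case that $t=1$}

In this section and the next, we fix $h\ne0$ and $a=x+y$ as in Proposition
\ref{pair}, and write $\Phi=\Phi(h)$. We call a crossing, and its square,
\textit{special\/} if $a_e\ne0$, and \textit{ordinary\/} otherwise. After
reversing some edges, $a_e=1$ at each special crossing. Thus
\begin{equation}\label{signs}
\begin{aligned}
&x_e>0,\quad y_e>0,\quad x_e+y_e=1 &&\text{if $e$ is special},\\
&y_e=-x_e &&\text{if $e$ is ordinary}.
\end{aligned}
\end{equation}
The first two lemmas below hold for any $t$.

Choose an integer $N>0$ such that $Nx$ and $Ny$ are integral. Draw $N|x_e|$
strands across $Q_e$ parallel to $e^*$, oriented by the sign of $x_e$. Since $x$
is a cycle of $G^*$, equally many strands enter and leave each black region.
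Join their ends there by disjoint oriented arcs. This gives a family
$\mathcal C$ of disjoint oriented simple closed curves. In the same way, $Ny$
gives a family $\mathcal F$ of disjoint curves in the white regions and the
squares.

\begin{lemma}\label{curves}
\begin{enumerate}
\item Each curve $\omega$ of $\mathcal C\cup\mathcal F$ crosses each square at
most once.
\item If $\omega$ crosses $j$ special squares, then $1\le j<|\omega|$.
\item Exactly $N$ curves cross each special square, and
$\sum_\omega|\omega|=N(2\Phi+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple closed curve on a sphere meets a transverse arc with alternating signs,
whereas the strands of one family in a square are coherently oriented. This
proves (1).

Let $\gamma\in\mathcal C$. Its vector lies in $C$, so $\gamma\cdot y=0$. Hence
$j=\gamma\cdot a=\gamma\cdot x$, which is the sum of $|x_e|$ over the squares
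crossed by $\gamma$. Each term lies strictly between $0$ and $1$. The argument
for $\mathcal F$ is the same, and (2) follows.

Assertion (3) follows from \eqref{signs} and Proposition \ref{pair}(3).
\end{proof}

Take one planar surface, as in \eqref{P} or \eqref{R}, for each curve of
$\mathcal C\cup\mathcal F$. These surfaces may meet one another. For an ordinary
crossing $e$, their total boundary on $T_e$ is homologous to
\begin{equation}\label{meridians}
N(x_e\alpha_e+y_e\beta_e)=Ny_em_e .
\end{equation}

\begin{lemma}\label{cap}
Let $J$ be a knot disjoint from the ordinary $V_e$, and let $M$ be the exterior
of the union of $J$ and these solid tori. Suppose that a compact oriented
surface $S$, without disk or sphere components and with $\chi(S)=N(1-2\Phi)$,
maps properly to $M$. Suppose that its boundary runs algebraically $N$ times
along $J$ and represents $Ny_em_e$ on each ordinary $T_e$. Then
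$\rho(J)\le\Phi-1$.
\end{lemma}

\begin{proof}
By Gabai \cite[Corollary 6.18]{Ga}, singular surfaces and embedded surfaces
define the same Thurston norm. So the class of $S$ contains an embedded surface
$S'$ with $\chi_-(S')\le N(2\Phi-1)$, where $\chi_-$ is the sum of
$\max\{0,-\chi\}$ over the components. Cap off the inessential boundary curves
of $S'$, and join adjacent boundary curves of opposite orientations by annuli.
These operations do not increase $\chi_-$. Discard the closed components. Now
the boundary of $S'$ is coherently oriented on each torus, and it consists of
$N|y_e|$ meridians on each ordinary $T_e$.

Cap off these meridians by disks in $V_e$. There are $N\Phi$ of them, by
Proposition \ref{pair}(3). The resulting surface $S''$ satisfies
$-\chi(S'')\le N(\Phi-1)$. A closed component of $S''$ would have non-zero
intersection number with some $c_e$, which is impossible in a rational homology
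sphere. So every component is a rational Seifert surface for $J$, and their
numbers $w$ add up to $N$. One of them has $-\chi/w\le\Phi-1$.
\end{proof}

\begin{proposition}\label{t1}
If $t=1$ and $e$ is the special crossing, then $c_e$ represents $h$ and
$\rho(c_e)\le\Phi-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{curves} there are $N$ curves, and each has $|\omega|\ge2$. Let $S$
be the disjoint union of their planar surfaces. It has no disk or sphere
components, and
\[
\chi(S)=2N-N(2\Phi+1)=N(1-2\Phi).
\]
Each component runs once along $c_e$ in the positive direction. By
\eqref{meridians}, Lemma \ref{cap} applies.
\end{proof}

\section{The case that $t=2$}

Denote the special crossings by $1$ and $2$. We call a curve of
$\mathcal C\cup\mathcal F$ \textit{long\/} if it crosses both $Q_1$ and $Q_2$,
and \textit{short\/} otherwise. If there are $L$ long curves, then by Lemma
\ref{curves} there are $N-L$ short curves through $Q_1$, and $N-L$ through
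$Q_2$, and no others. We shall find a single band which lies in the planar
surface of every long curve and misses that of every short curve.

The band will run through $B_{i0}$, for an $i\in\{0,1\}$ to be chosen. We use
the surfaces $P^i_\gamma$ and $R_\delta$. Each meets $B_{i0}$ in one disk, and we
orient its curve as the boundary of that disk. For $i=0$ this is the given
orientation. For $i=1$ the curves of $\mathcal C$ keep their orientations, and
those of $\mathcal F$ are reversed. In either case, in the special square
$Q_k\subset\partial B_{i0}$ the two families run in the directions $\alpha_k$
and $\beta_k$ of the flat torus $T_k$.

Let $\tau_k$ be a short segment at the center of $Q_k$ in the direction
$\alpha_k+\beta_k$. For a long curve $\omega$, deform its strand in $Q_k$
through monotone arcs until it contains $\tau_k$, for $k=1,2$. Call the result
$\widehat\omega$.

\begin{lemma}\label{twist}
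For a suitable $i$, all the curves $\widehat\omega$ are isotopic on
$\partial B_{i0}$ relative to $\tau_1\cup\tau_2$.
\end{lemma}

\begin{proof}
Let $A$ be the annulus $\partial B_{i0}-\operatorname{Int}(Q_1\cup Q_2)$. A long
curve meets $A$ in an \textit{outgoing\/} arc from $Q_1$ to $Q_2$ and a
\textit{returning\/} arc. Their four ends lie on four different sides of the
squares.

First let $\omega,\omega'$ be long curves of the same family. They are disjoint.
Their outgoing arcs lie in the disk obtained by cutting $A$ along the returning
arc of $\omega$. So these arcs are isotopic with their ends staying on the same
sides. Once the outgoing arcs agree, the same holds for the returning arcs.
Hence $\widehat\omega$ and $\widehat\omega'$ are isotopic relative to
$\tau_1\cup\tau_2$, for either $i$.

It remains to compare one long $\gamma\in\mathcal C$ with one long
$\delta\in\mathcal F$, when both exist. They meet only in the squares, once in
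each square which both cross. By \eqref{signs}, the intersections in $Q_1$ and
$Q_2$ have one sign, and all the others have the opposite sign. The algebraic
intersection number is zero, so there are exactly two others. Since the signs in
$Q_1$ and $Q_2$ agree, each arc of $\delta\cap A$ has its ends on opposite sides
of $\gamma$. Therefore each of these two arcs meets $\gamma$ exactly once.

Slide the strands of $\gamma$ and $\delta$ to pass through the centers of
$Q_1,Q_2$. Choose a product structure on $A$ with angular coordinate
$\vartheta$, equal on $\partial Q_k$ to the angle seen from the center up to
rotation and sign. We arrange that the outgoing and returning arcs of $\gamma$
are $\vartheta=0$ and $\vartheta=\pi$, and that $\delta$ leaves $Q_1$ at
$\vartheta=\pi/2$. Along the outgoing arc of $\delta$, the angle then changes
from $\pi/2$ either to $-\pi/2$ or to $3\pi/2$.

Suppose that the second case occurs for $i=0$. The other arc of $\delta$ is
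disjoint from the outgoing arc, so it joins $\vartheta=-\pi/2$ on $Q_1$ to
$\vartheta=\pi/2$ on $Q_2$ with a change of $+\pi$. For $i=1$ this becomes the
outgoing arc, and after changing the sign of $\vartheta$ we are in the first
case. So we can choose $i$ for which the first case occurs.

For $0\le s\le1$ define a simple closed curve $\gamma_s$ as follows. Its
outgoing arc runs linearly from $\vartheta=s\pi/2$ to $\vartheta=-s\pi/2$, its
returning arc is the translate of this arc by $\pi$, and it passes straight
through the centers of $Q_1$ and $Q_2$. Then $\gamma_0=\gamma$, and $\gamma_1$
is isotopic to $\delta$ relative to $Q_1\cup Q_2$. In each $Q_k$ the direction
of $\gamma_s$ turns through the right angle from $\alpha_k$ to $\beta_k$. So its
strands stay monotone, and $\gamma_{1/2}$ contains $\tau_1\cup\tau_2$. Thus
$\widehat\gamma$ and $\widehat\delta$ are both isotopic to $\gamma_{1/2}$
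relative to $\tau_1\cup\tau_2$.
\end{proof}

Fix such an $i$. In a disk in $B_{i0}$ bounded by one of the curves
$\widehat\omega$, take a strip $b_0$ joining $\tau_1$ to $\tau_2$. If there is
no long curve, take any unknotted strip in $B_{i0}$ which joins these segments
compatibly with their orientations. Extend $b_0$ along the radii of $V_1$ and
$V_2$ to a band $b$ from $c_1$ to $c_2$. Let $J$ be the band sum of $c_1$ and
$c_2$ along $b$. It is an elementary knot, and it represents $[c_1]+[c_2]=h$.

\begin{proposition}\label{t2}
If $t=2$, then $\rho(J)\le\Phi-1$.
\end{proposition}

\begin{proof}
We position the planar surfaces one at a time, since Lemma \ref{cap} allows them
to intersect.

Let $\omega$ be long. By Lemma \ref{twist}, $\widehat\omega$ bounds a disk in
$B_{i0}$ which contains $b_0$. Use this disk in the planar surface of $\omega$.
The boundary curves on $T_1$ and $T_2$ are monotone, so the surface extends
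along radii to $c_1$ and $c_2$. The extended surface is embedded and contains
$b$. Remove $b$ from it. We obtain a surface of Euler characteristic
$3-|\omega|$, bounded by $J$ and by curves on the ordinary tori.

Let $\omega$ be short, say through $Q_1$. Slide its strand in $Q_1$ parallel to
itself until $\tau_1$ lies on the same side of $\omega$ as $Q_2$. Push the disk
on the other side of $\omega$ slightly into $B_{i0}$, and use it in the planar
surface of $\omega$. This surface misses $b_0$. Its radial extension to $c_1$
misses $c_2$, and meets $b$ only in the arc $b\cap c_1$. Now pair the short
curves through $Q_1$ with those through $Q_2$. For each pair $\omega,\omega'$,
join the two extended surfaces by a copy of $b$. We obtain an oriented singular
surface of Euler characteristic $3-|\omega|-|\omega'|$. It is bounded by $J$ and
by curves on the ordinary tori, and its interior misses $J$.

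Let $S$ be the disjoint union of these $L+(N-L)=N$ surfaces, with a thin
neighborhood of $J$ removed. By Lemma \ref{curves}(2), long curves have
$|\omega|\ge3$ and short curves have $|\omega|\ge2$. So $S$ has no disk or
sphere components. By Lemma \ref{curves}(3),
\[
\chi(S)=3N-N(2\Phi+2)=N(1-2\Phi).
\]
The boundary of $S$ runs $N$ times along $J$, and on the ordinary tori it is
given by \eqref{meridians}. Lemma \ref{cap} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $|r|=p/q$ and $h=[K^*]$. By Lemma \ref{dual}, $h$ satisfies condition (1) of
Theorem \ref{criterion}, and $\rho(K^*)=(2g-1)/p$ lies strictly between $0$ and
$1$. By Lemma \ref{simple}, $K^*$ is Floer simple. Lemma \ref{lower} and Theorem
\ref{NW}(3) give
\[
\Phi(h)\le\Delta(h)=1+\frac{2g-1}{p}.
\]
So Proposition \ref{two} applies. Propositions \ref{t1} and \ref{t2} give an
elementary knot $J$ in the class $h$ with $1+\rho(J)\le\Phi(h)$, and $J$
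satisfies (3). Since $\Delta(h)\le1+\rho(J)$ by Theorem \ref{NW}(1), we conclude
that
\begin{equation}\label{equal}
1+\rho(J)=\Phi(h)=1+\frac{2g-1}{p}.
\end{equation}
Now (1) follows from Lemma \ref{dual}. By Lemma \ref{simple}, $J$ is Floer
simple too, and (2) follows from Theorem \ref{NW}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The conditions are necessary by Lemma \ref{dual} and \eqref{equal}. Conversely,
suppose that $h$ satisfies them. By Propositions \ref{two}, \ref{t1} and
\ref{t2}, there is a knot $J$ in the class $h$ with $1+\rho(J)\le\Phi(h)$. Lemma
\ref{lower} and Theorem \ref{NW}(1) give the opposite inequality. Hence
$\rho(J)=(2g-1)/p$, and by Lemma \ref{dual}, $J$ is dual to $\pm p/q$-surgery on
a null-homologous knot of genus $g$.
\end{proof}

\section{Lens space case}

\begin{proof}[Proof of Theorem \ref{lens}]
Let $D$ be the alternating $4$-plat diagram with twist regions of
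$a_1,\dots,a_s$ crossings, so that $\Sigma(D)=\pm L(m,n)$. A level sphere lifts
to a Heegaard torus. Each crossing arc lies in a level sphere, and the half
twist along it lifts to a Dehn twist along the crossing circle. Put $v_0=(0,1)$,
$v_1=(1,0)$ and $v_{i+1}=a_iv_i+v_{i-1}$. In suitable coordinates on the
Heegaard torus, the two meridians are $v_0$ and $v_{s+1}=(m,n)$, and the
crossing circles of the $i$-th twist region have the slope $v_i$. The core $c$
of the first solid torus is isotopic to $v_1$, and $\lk(c,c)=\pm n/m$. The first
coordinate of $v_i$ is $k_i$, so the crossing circles of the $i$-th region
represent $\pm k_i[c]$. The theorem now follows from Theorem \ref{main} and
\eqref{equal}.
\end{proof}

For example, $19/7$ has $(a_i)=(2,1,2,2)$ and $(k_i)=(1,2,3,8)$. The class
$k_4-k_1=7$ has self-linking $\pm1/19$ and $\Phi=28/19$. This gives $g=5$, in
agreement with $19$-surgery on the $(-2,3,7)$-pretzel knot.

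\begin{proposition}
The conclusion of Theorem \ref{main} can fail when $|r|=2g$.
\end{proposition}

\begin{proof}
Tange \cite{Ta} found a knot $K$ in the Poincar\'e sphere whose $22$-surgery is
$L(22,3)$. Here $(a_i)=(7,3)$ and $(k_i)=(1,7)$. By Lemma \ref{dual}, the class
$k$ of $K^*$ satisfies $3k^2\equiv\pm1\pmod{22}$, so $k=\pm9$. Then
\[
\Phi(k)=7\varphi(5/22)+3\varphi(13/22)=43/22 .
\]
Lemma \ref{lower} and Theorem \ref{NW}(1) give $g\ge11$. Since the Poincar\'e
sphere is an $L$-space, $2g-1\le22$ by \cite[Theorem 1]{Ra2}. So $r=2g$. The
signed sums of at most two crossing circles represent
$0,\pm1,\pm2,\pm6,\pm7,\pm8$ modulo $22$. Hence $K^*$ is not homologous to an
elementary knot.
\end{proof}

By Proposition \ref{pair}, three crossing circles always suffice to represent
$[K^*]$ when $|r|=2g$.

\begin{thebibliography}{99}

\bibitem{Ba} K. L. Baker, \textit{Small genus knots in lens spaces have small
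bridge number}, Algebr. Geom. Topol. \textbf{6} (2006), 1519--1621.

\bibitem{BKM} K. L. Baker, M. Kegel and D. McCoy, \textit{The search for
alternating surgeries}, arXiv:2409.09842.

\bibitem{BL} K. L. Baker and J. Luecke, \textit{Asymmetric L-space knots},
Geom. Topol. \textbf{24} (2020), 2287--2359.

\bibitem{Be} J. Berge, \textit{Some knots with surgeries yielding lens spaces},
arXiv:1802.09722.

\bibitem{Ca} J. Caudell, \textit{On lens space surgeries from the Poincar\'e
homology sphere}, arXiv:2308.15569.

\bibitem{Ga} D. Gabai, \textit{Foliations and the topology of $3$-manifolds},
J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{GT} H. Goda and M. Teragaito, \textit{Dehn surgeries on knots which
yield lens spaces and genera of knots}, Math. Proc. Cambridge Philos. Soc.
\textbf{129} (2000), 501--515.

\bibitem{Gr1} J. E. Greene, \textit{The lens space realization problem},
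Ann. of Math. \textbf{177} (2013), 449--511.

\bibitem{Gr2} J. E. Greene, \textit{Lattices, graphs, and Conway mutation},
Invent. Math. \textbf{192} (2013), 717--750.

\bibitem{Gr3} J. E. Greene, \textit{L-space surgeries, genus bounds, and the
cabling conjecture}, J. Differential Geom. \textbf{100} (2015), 491--506.

\bibitem{Mc} D. McCoy, \textit{Non-integer surgery and branched double covers
of alternating knots}, J. Lond. Math. Soc. \textbf{92} (2015), 311--337.

\bibitem{Me} W. Menasco, \textit{Closed incompressible surfaces in alternating
knot and link complements}, Topology \textbf{23} (1984), 37--44.

\bibitem{NW} Y. Ni and Z. Wu, \textit{Heegaard Floer correction terms and
rational genus bounds}, Adv. Math. \textbf{267} (2014), 360--380.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \textit{On the Heegaard Floer
homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

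\bibitem{Ra1} J. Rasmussen, \textit{Lens space surgeries and a conjecture of
Goda and Teragaito}, Geom. Topol. \textbf{8} (2004), 1013--1031.

\bibitem{Ra2} J. Rasmussen, \textit{Lens space surgeries and L-space homology
spheres}, arXiv:0710.2531.

\bibitem{SS} M. Schmalian and S. Sivek, \textit{Lens space surgeries on knots
of small genus}, arXiv:2609.39260.

\bibitem{Ta} M. Tange, \textit{Lens spaces given from L-space homology
$3$-spheres}, Experiment. Math. \textbf{18} (2009), 285--301.

\end{thebibliography}

\end{document}
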